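# Knots in homology spheres with only cyclic actions on the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct knots in integral homology spheres, with irreducible and boundary-incompressible exteriors, whose groups have only cyclic representations in $\mathrm{PGL}_2(\mathbb R)$. Hence the Dunfield–Rasmussen conjecture on real representations of knot groups does not extend to homology spheres. The case of $S^3$ is not settled here.

## 1. Preliminaries

### Homology solid tori.

This paper is about representations of knot groups by isometries of the hyperbolic plane. A *homology solid torus* is a compact connected orientable 3-manifold $X$ such that

- $\partial X$ is a torus;
- $H_1(X;\mathbb Z)\cong\mathbb Z$.

These are exactly the exteriors of knots in integral homology spheres. We call $X$ *essential* if it is irreducible and $\partial X$ is incompressible. The exterior of a knot in $S^3$ is essential if and only if the knot is non-trivial.

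A *framing* of $X$ is a basis $(\mu,\lambda)$ of $\pi_1(\partial X)$ in which $\lambda$ is null-homologous in $X$. We impose no orientation convention on this basis. The class of $\mu$ generates $H_1(X)$, so the Dehn filling $X(\mu)$ is a homology sphere. We will use two standard facts.

- A representation $\rho$ of $\pi_1X$ with abelian image satisfies $\rho(\lambda)=1$, and its image is generated by $\rho(\mu)$.
- Since $H^2(X;\mathbb Z/2)=0$, every representation of $\pi_1X$ in $\mathrm{PSL}_2(\mathbb C)$ lifts to $\mathrm{SL}_2(\mathbb C)$.

### The sign of a hyperbolic pair.

A matrix in $\mathrm{SL}_2(\mathbb R)$ is *hyperbolic* if its trace has absolute value greater than $2$. Let $g,h$ be commuting hyperbolic matrices, with eigenvalues $M,L$ on a common eigenvector. Set
$$\kappa(g,h)=\frac{M-M^{-1}}{M+M^{-1}}\cdot\frac{L-1}{L+1}.$$
This is a non-zero real number which does not depend on the choice of the eigenvector. It is positive exactly when $g$ and $h$ expand the same direction. Moreover,
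$$\kappa(g^{-1},h)=-\kappa(g,h). \tag{1.1}$$

**Definition 1.1.** A framed homology solid torus $(X,\mu,\lambda)$ is *positive* if for every representation $\rho:\pi_1X\to \mathrm{SL}_2(\mathbb R)$ with non-abelian image, the matrices $\rho(\mu)$ and $\rho(\lambda)$ are hyperbolic and
$$\kappa(\rho(\lambda),\rho(\mu))>0 .$$

### The Borromean double.

Let $B$ be the exterior of the Borromean rings. In the standard diagram with a symmetry of order three, let $a,b,c$ be the Wirtinger generators which pass over the three outer crossings. For a suitable orientation, the other three generators are
$$a'=cac^{-1},\qquad b'=aba^{-1},\qquad c'=bcb^{-1}.$$
The inner crossings give the relation $a'=c'ac'^{-1}$ and its cyclic permutations. Thus $\pi_1B$ is generated by the meridians $a,b,c$, and these commute with the respective longitudes
$$\ell_a=c^{-1}bcb^{-1},\qquad \ell_b=a^{-1}cac^{-1},\qquad \ell_c=b^{-1}aba^{-1}. \tag{1.2}$$

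Take two copies $(X_i,\mu_i,\lambda_i)$, $i=1,2$, of a framed homology solid torus $X$. Glue them to the first two boundary tori of $B$ so that
$$(\mu_1,\lambda_1)=(\ell_a,\,a),\qquad (\mu_2,\lambda_2)=(\ell_b,\,b^{-1}). \tag{1.3}$$
We denote the resulting manifold by $D(X)$. Because of the inverse in (1.3), the two copies of $X$ enter $D(X)$ as mirror images of each other.

**Proposition 1.2.** *The manifold $D(X)$ is a homology solid torus with framing $(c,\ell_c)$, and the following hold.*

1. *The images of $\pi_1X_1$ and $\pi_1X_2$ lie in the commutator subgroup of $\pi_1D(X)$.*
2. *The filling of $D(X)$ along $c$ is a connected sum of two copies of $X(\mu)$.*
3. *If $X$ is essential, then $D(X)$ is essential, and the core of this filling has genus one.*

*Proof.* The three pieces are orientable and are glued along separating tori, so $D(X)$ is orientable. By van Kampen's theorem, $H_1(D(X))$ is the quotient of the free abelian group on $a,b,c,\mu_1,\mu_2$ by the relations (1.3). In homology these read $\mu_1=\mu_2=a=b=0$. Hence $H_1(D(X))$ is infinite cyclic, generated by $c$, and (1) follows.

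Filling $B$ along $c$ gives the exterior of the two-component unlink. This is a connected sum of two solid tori whose meridian discs are bounded by $\ell_a$ and $\ell_b$. This proves (2).

The manifold $B$ is hyperbolic, so it is irreducible with incompressible boundary. If $X$ is essential, then $D(X)$ is a union of such manifolds along incompressible tori, and is therefore essential. The third ring bounds a disc which misses one of the other rings and meets the remaining one twice, with opposite signs. Tubing this disc gives a punctured torus in $B$ with boundary $\ell_c$. So the genus is at most one, and it is not zero because $\partial D(X)$ is incompressible. $\square$

## 2. Earlier work and the main theorem

Kronheimer and Mrowka [KM] proved that the group of every non-trivial knot in $S^3$ has a non-abelian representation in $\mathrm{SU}(2)$. Dunfield and Rasmussen [DR] proposed that the same is true for the other real form of $\mathrm{SL}_2(\mathbb C)$.

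**Conjecture 2.1** ([DR])**.** *The group of every non-trivial knot in $S^3$ has an irreducible representation in $\mathrm{SL}_2(\mathbb R)$.*

The standard constructions of such representations do not require the ambient manifold to be $S^3$. A homology solid torus has irreducible real representations if its Alexander polynomial has a simple root on the unit circle (see Culler and Dunfield [CD], and Herald and Zhang [HZ]). The same holds if it has a simple positive real root (Gao [G2]). The unitary theory also extends beyond $S^3$. For instance, Lidman, Pinzón-Caicedo and Zentner [LPZ] showed that every toroidal integral homology sphere has an irreducible $\mathrm{SU}(2)$ representation. It is thus natural to ask whether Conjecture 2.1 holds for all essential homology solid tori.

The closest negative result concerns closed manifolds. Gao [G1] proved that infinitely many homology spheres obtained by filling the census manifold $m137$ have no non-trivial representation in $\mathrm{PSL}_2(\mathbb R)$. The manifold $m137$ itself has curves of irreducible real representations. An unknot in one of Gao's homology spheres has none, but its exterior is reducible. We know of no earlier essential example.

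We answer the question in the negative, even when orientation-reversing isometries are allowed.

**Theorem 2.2.** *For every $g\ge1$ there is a knot of genus $g$ in an integral homology sphere, whose exterior $Z$ is irreducible and has incompressible boundary, such that every homomorphism*
$$\pi_1Z\to\operatorname{Isom}(\mathbb H^2)=\mathrm{PGL}_2(\mathbb R)$$
*has cyclic image. In particular, every representation of $\pi_1Z$ in $\mathrm{SL}_2(\mathbb R)$ is abelian.*

Left orders on the groups of Dehn fillings are obtained in [CD, HZ, G2] from representations in the universal cover $\widetilde{\mathrm{PSL}}_2(\mathbb R)$. For our manifolds this method applies to no rational homology sphere filling.

**Corollary 2.3.** *Let $Y$ be a Dehn filling of $Z$ along any slope other than the longitude. Then every homomorphism $\pi_1Y\to\widetilde{\mathrm{PSL}}_2(\mathbb R)$ is trivial.*

Our examples do not lie in $S^3$, and we neither prove nor disprove Conjecture 2.1. We do show that it is equivalent to a statement which appears much stronger.

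**Theorem 2.4.** *The following are equivalent.*

1. *The group of every non-trivial knot in $S^3$ has an irreducible representation in $\mathrm{SL}_2(\mathbb R)$.*
2. *Statement (1) holds, and no exterior of a non-trivial knot in $S^3$, framed by its meridian and by its longitude with either orientation, is positive.*

The proof of Theorem 2.2 has two ingredients. A trace identity forces the signs at two cusps of $B$ to agree, whereas the gluing (1.3) forces them to be opposite when $X$ is positive. The manifold $m137$, suitably framed, supplies a positive $X$.

## 3. Signs of the peripheral holonomy

### The tangent rule.

The next identity is a form of the tangent rule for Borromean cone-manifolds (see Mednykh [M]). We prove it directly for the representations that we need.

**Proposition 3.1.** *Let $\rho:\pi_1B\to \mathrm{SL}_2(\mathbb C)$ send $a,b,\ell_a,\ell_b$ to hyperbolic elements of $\mathrm{SL}_2(\mathbb R)$. Then*
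$$\kappa(\rho(a),\rho(\ell_a))=\kappa(\rho(b),\rho(\ell_b)).$$

*Proof.* Let $g,h$ be commuting hyperbolic matrices, and let $f\in \mathrm{SL}_2(\mathbb R)$ satisfy $\operatorname{tr}(hf)=\operatorname{tr}f$. We claim that
$$\operatorname{tr}(gf^{-1})-\operatorname{tr}(gf)=\kappa(g,h)\,\operatorname{tr}g\,\operatorname{tr}f. \tag{3.1}$$
Choose a basis in which $g=\operatorname{diag}(M,M^{-1})$ and $h=\operatorname{diag}(L,L^{-1})$. Since $L\ne1$, the assumption on $f$ gives $f_{22}=Lf_{11}$. The left side of (3.1) therefore equals
$$(M-M^{-1})(f_{22}-f_{11})=(M-M^{-1})(L-1)f_{11}.$$
As $\operatorname{tr}f=(L+1)f_{11}$, the claim follows.

By (1.2), we have $\ell_ab=c^{-1}bc$ and $a\ell_b=cac^{-1}$. So (3.1) applies when $(g,h,f)$ is the image of $(a,\ell_a,b)$, and also when it is the image of $(b,\ell_b,a)$. The left side is the same in both cases, and $\operatorname{tr}\rho(a)\operatorname{tr}\rho(b)\neq0$. $\square$

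### Real representations of $m137$.

From now on $W$ denotes the compact core of the one-cusped hyperbolic manifold $m137$. It is an essential homology solid torus. We quote from [G1] the following description of its group:
$$\pi_1W=\langle\,\lambda,\beta\mid \lambda\beta\lambda\beta\lambda=\beta^2\lambda\beta^{-2}\lambda\beta^2\,\rangle, \tag{3.2}$$
with peripheral subgroup generated by $\lambda$ and
$$\mu_0=\beta^2\lambda^{-1}\beta^{-3}\lambda^{-1}\beta^2 .$$
The relation shows that $\lambda$ is null-homologous.

The character variety of $W$ and its real points were computed in [G1]. Propositions 3.2 and 3.3 recover that computation in coordinates convenient for us. Proposition 3.5 puts the asymptotic analysis of [G1] into the uniform form that we require.

Given $\rho:\pi_1W\to \mathrm{SL}_2(\mathbb R)$, write
$$A=\rho(\lambda),\quad E=\rho(\beta),\quad s=\operatorname{tr}A,\quad t=\operatorname{tr}E,\quad w=\operatorname{tr}AE,$$
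$$x=t^2,\qquad y=(s+1)x .$$
Scalars stand for multiples of the identity matrix. We will repeatedly use the following consequence of the Cayley–Hamilton theorem:
$$GHG=\operatorname{tr}(GH)\,G-H^{-1}\qquad (G,H\in \mathrm{SL}_2). \tag{3.3}$$

**Proposition 3.2.** *If $\rho$ is non-abelian, then it is irreducible over $\mathbb C$, and*
$$(s-2)\,y\,(y-s-2)=1,\qquad w=t\Big(1-\frac1y\Big), \tag{3.4}$$
$$\operatorname{tr}(AEA^{-1}E^{-1})-2=(s-2)(s+1). \tag{3.5}$$

*Proof.* Suppose that $\rho$ is upper triangular in some complex basis. As $\lambda$ is null-homologous, $A$ is unipotent. Let $e$ be its off-diagonal entry, and let $d$ be the first diagonal entry of $E$. The relation (3.2) gives $(1+d^2+d^4)e=(d^4+1)e$. Hence $e=0$, and the image of $\rho$ is cyclic.

A non-abelian $\rho$ is therefore irreducible, and the matrices $1,A,E$ are linearly independent. We expand both sides of (3.2) in terms of them. Put $F=E^2=tE-1$ and
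$$v=\operatorname{tr}(AF)=tw-s,\qquad v'=\operatorname{tr}(AF^{-1})=s(x-1)-tw,$$
$$k=vv'-(x-1)(x-3).$$
By (3.3),
$$AEAEA=A(wE-A^{-1})A=(w^2-1)A+wE-wt .$$
Since $F^3=(x-1)(x-3)F-(x-2)$, we also have
$$FAF^{-1}AF=v'(vF-A^{-1})-F^3=v'A+ktE+(x-2-k-sv').$$
The coefficients of $E$ give $w=tk$, so that $tw=xk$. The other two coefficients and the definition of $k$ now give
$$v'=s(x-1)-xk=xk^2-1, \tag{3.6}$$
$$sv'=(x-1)k+x-2, \tag{3.7}$$
$$k=(xk-s)v'-(x-1)(x-3). \tag{3.8}$$

From (3.7) and (3.8) we get
$$xkv'=xk+x^2-3x+1 .$$
On the other hand, (3.6) gives
$$xkv'=sxk(x-1)-x\cdot xk^2=sxk(x-1)-x\big(1+s(x-1)-xk\big).$$
Comparing the two expressions, we obtain
$$(x-1)(yk-y+1)=0 .$$
The second factor vanishes even when $x=1$. Indeed, in that case (3.6) and (3.7) read $k^2+k=1$ and $sk=1$, so $s=k+1$ and $yk-y+1=1+k-s=0$. Thus in all cases
$$yk=y-1 .$$
In particular $y\ne0$ and $k=1-1/y$, which is the second equality in (3.4).

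Substituting the first expression in (3.6) into (3.7) gives
$$(s-1)y-s^2+2=(y-1)k=y-2+\frac1y .$$
This is the first equality in (3.4).

Finally, the left side of (3.5) equals $s^2+t^2+w^2-stw-4$. By (3.6), this is
$$s^2+x+xk^2-sxk-4=s^2-s-3+y-yk=s^2-s-2. \qquad\square$$

**Proposition 3.3.** *If $\rho$ is non-abelian, then $s>2$ or $s<-5/2$. In particular, $\rho(\lambda)$ is hyperbolic.*

*Proof.* By (3.4), $s\neq2$ and $y\ne0$, so also $s\ne-1$.

Suppose that $|s|<2$. Conjugate $\rho$ in $\mathrm{SL}_2(\mathbb R)$ so that $A$ is a rotation matrix. Then $AE-EA$ is symmetric and traceless, and hence
$$\operatorname{tr}(AEA^{-1}E^{-1})-2=-\det(AE-EA)\ge0 .$$
By (3.5) this forces $s<-1$.

It remains to exclude $-5/2\le s<-1$. The number $y$ is a real root of
$$y^2-(s+2)y+\frac1{2-s}=0,$$
so $(s+2)^2(2-s)\ge4$. For $-2<s<-1$ the two factors are smaller than $1$ and $4$ respectively. For $-5/2\le s\le-2$ their product is at most $9/8$. Both cases are impossible. $\square$

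### A positive framing of $m137$.

Let $\rho$ be non-abelian, and set $\eta=y-s-2$. Then (3.4) becomes
$$(s-2)\,\eta\,(\eta+s+2)=1. \tag{3.9}$$

**Proposition 3.4.** *We have $\rho(\mu_0)=P+QA$ with real $P,Q$, where*
$$Q=\frac{t}{s+1}\Big(s(s+1)-\eta\,(s^2-s-1)\Big), \tag{3.10}$$
$$\operatorname{tr}\rho(\mu_0)=\frac{t}{s+1}\Big(\eta\,(s-2)(s^2+3s+1)+s^3+s^2-4s-2\Big). \tag{3.11}$$

*Proof.* We keep the notation of the proof of Proposition 3.2. Put
$$Q=-\operatorname{tr}(AE^3)=t\big(s-(x-1)k\big).$$
Applying (3.3) twice gives
$$\rho(\mu_0)=F\big(-QA^{-1}-E^3\big)F=QA-Qv'F-E^7 .$$
This is a linear combination of $1,A,E$. It commutes with $A$ while $E$ does not, so the coefficient of $E$ is zero. Written in terms of $1$ and $E$, the matrices $F$ and $E^7$ have constant terms $-1$ and $-t(x-1)(x-3)$. Hence $\rho(\mu_0)=P+QA$ with
$$P=Qv'+t(x-1)(x-3).$$

By (3.4) and the definition of $\eta$,
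$$x-1=\frac{1+\eta}{s+1},\qquad k=1-(s-2)\eta,\qquad xk=1+\frac{\eta}{s+1},\qquad v'=\frac{(s-1)\eta-1}{s+1}.$$
Subtracting the second equality from the third gives (3.10). Substituting into the formula for $P$, we find
$$(s+1)^2P=t\Big(-s^2(s-2)\eta^2+(s^3+s^2-4s-1)\eta-s^2-3s-1\Big).$$
By (3.9), $(s-2)\eta^2=1-(s^2-4)\eta$, and so
$$P=\frac{t}{s+1}\Big((s^3-3s-1)\eta-2s-1\Big).$$
Now (3.11) follows from $\operatorname{tr}\rho(\mu_0)=2P+sQ$. $\square$

**Proposition 3.5.** *There is $n_0\in\mathbb N$ such that for every $n>n_0$ the framed manifold $(W,\ \mu_0^{-1}\lambda^n,\ \lambda)$ is positive.*

*Proof.* Let $\rho$ be non-abelian. By Proposition 3.3, $A$ has a real eigenvalue $z$ with $|z|>1$. The eigenvalue of $\rho(\mu_0)$ on the same eigenvector is the real number $m=P+Qz$. It is enough to find $n_0$, independent of $\rho$, such that
$$|m|\le|z|^{n_0}. \tag{3.12}$$
Indeed, for $n>n_0$ the matrix $\rho(\mu_0^{-1}\lambda^n)$ then multiplies this eigenvector by $z^n/m$, which has absolute value greater than $1$. So it is hyperbolic and expands the same direction as $A$.

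Suppose first that $2<s\le2.01$. Since $y=(s+1)t^2$ is non-zero, it is positive, and (3.4) gives $\eta>0$. In fact $\eta>6$, because otherwise the left side of (3.9) would be at most $0.01\cdot6\cdot10.01<1$. Since $s^2-s-1>0$ and
$$6(s^2-s-1)-s(s+1)=(s-2)(5s+3)>0,$$
the bracket in (3.10) is negative. The bracket in (3.11) is positive for $s>2$ and $\eta>0$. As $z>1$, we conclude that
$$m^2-m^{-2}=Q\,(z-z^{-1})\operatorname{tr}\rho(\mu_0)<0 .$$
Thus $|m|<1$, and (3.12) holds for any $n_0$.

By Proposition 3.3, in all the remaining cases $|s|\ge2.01$. Then $|s+1|\ge1$, and $|z|\ge z_0$ for an absolute constant $z_0>1$. By (3.9), $|\eta|\,|\eta+s+2|\le100$, so
$$|\eta|\le|s+2|+10\qquad\text{and}\qquad t^2\le|y|\le2|s+2|+10 .$$
Together with (3.11) and the inequality $|s|\le2|z|$, this gives
$$|m|\le|m+m^{-1}|=|\operatorname{tr}\rho(\mu_0)|\le C|z|^5$$
for an absolute constant $C$. Any $n_0\ge5$ with $z_0^{\,n_0-5}\ge C$ satisfies (3.12). $\square$

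## 4. Constructing the knots

We now combine the two sign constraints.

**Theorem 4.1.** *Let $(X,\mu,\lambda)$ be positive. Then the image of every homomorphism $\pi_1D(X)\to\mathrm{PGL}_2(\mathbb R)$ is generated by the image of $c$.*

*Proof.* Regard $\mathrm{PGL}_2(\mathbb R)$ as a subgroup of $\mathrm{PSL}_2(\mathbb C)$, and lift the homomorphism to
$$\rho:\pi_1D(X)\to \mathrm{SL}_2(\mathbb C).$$
Commutators of $\mathrm{PGL}_2(\mathbb R)$ lie in $\mathrm{PSL}_2(\mathbb R)$, whose preimage in $\mathr{SL}_2(\mathbb C)$ is $\mathrm{SL}_2(\mathbb R)$. By Proposition 1.2(1), the restrictions $\rho_1,\rho_2$ of $\rho$ to $\pi_1X_1,\pi_1X_2$ therefore take values in $\mathrm{SL}_2(\mathbb R)$.

Assume that both $\rho_1$ and $\rho_2$ are non-abelian. By positivity and (1.3), the images of $a,\ell_a,b,\ell_b$ are hyperbolic, and
$$\kappa(\rho(a),\rho(\ell_a))>0,\qquad \kappa(\rho(b)^{-1},\rho(\ell_b))>0 .$$
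In view of (1.1), this contradicts Proposition 3.1.

So one of the restrictions is abelian, say $\rho_1$. Then $\rho(a)=\rho_1(\lambda_1)=1$, and (1.2) gives
$$\rho_2(\mu_2)=\rho(\ell_b)=1 .$$
The identity is not hyperbolic, so by positivity $\rho_2$ is abelian. Its image is generated by $\rho_2(\mu_2)$, and hence is trivial. In particular $\rho(b)=1$. By (1.2) again, $\rho_1(\mu_1)=\rho(\ell_a)=1$, so $\rho_1$ is trivial as well. If it is $\rho_2$ that is abelian, the same argument applies with $a$ and $b$ exchanged.

The group $\pi_1D(X)$ is generated by $c$ and the images of $\pi_1X_1$ and $\pi_1X_2$, which completes the proof. $\square$

*Proof of Theorem 2.2.* Give $W$ a positive framing, using Proposition 3.5. By Proposition 1.2, $D(W)$ is essential, and it is the exterior of a genus one knot $K$ in a homology sphere. Theorem 4.1 settles the case $g=1$.

For general $g$, take the connected sum of $g$ copies of $K$ in the connected sum of the ambient manifolds. It has genus $g$, since genus is additive. Its exterior $Z$ is a union of $g$ copies of $D(W)$ along meridional annuli, and so is essential. The group $\pi_1Z$ is generated by $g$ copies of $\pi_1D(W)$ which share the meridian $c$. By Theorem 4.1, the image of each copy in $\mathrm{PGL}_2(\mathbb R)$ is generated by the image of $c$.

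The last assertion of the theorem follows because a central extension of a cyclic group is abelian. $\square$

*Proof of Corollary 2.3.* The group $\pi_1Y$ is a quotient of $\pi_1Z$. Its image in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ is therefore a central extension of a cyclic group, and so is abelian. It is finite because $H_1(Y)$ is finite, and it is trivial because $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ is torsion-free. $\square$

*Proof of Theorem 2.4.* Clearly (2) implies (1). Conversely, suppose that the exterior $X$ of a non-trivial knot in $S^3$ is positive for a framing in which $\mu$ is the meridian. Then $X(\mu)=S^3$, so by Proposition 1.2, $D(X)$ is the exterior of a genus one knot in $S^3\#S^3=S^3$. By Theorem 4.1, all its representations in $\mathrm{SL}_2(\mathbb R)$ are abelian, and (1) fails. $\square$

**Remark 4.2.** Unitary representations do detect our knots. A $\pm1$ filling of one cusp of $B$ gives a Whitehead link exterior, which is hyperbolic. The $\pm1$ fillings of $D(W)$ are therefore toroidal homology spheres, and by [LPZ] the group $\pi_1D(W)$ has irreducible representations in $\mathrm{SU}(2)$.

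**Remark 4.3.** The construction leaves $S^3$ only through the choice of the positive manifold. We do not know whether any non-trivial knot in $S^3$ has a positive exterior. All our examples contain essential tori, and we also do not know whether $Z$ can be taken hyperbolic.
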